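\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\AC}[1]{\Sigma^1_{#1}\mbox{-}\mathrm{AC}_0}
\newcommand{\CA}[1]{\Pi^1_{#1}\mbox{-}\mathrm{CA}_0}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fin}{\par\noindent\hspace*{\fill}{\small Q.E.D.}\par\smallskip}

\title{Proper cuts, towers and the length\\ of proofs that use choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
We give a \emph{polynomial-time} algorithm that removes the $\Sigma^1_1$ axiom of choice from proofs: it converts any proof of a $\Pi^1_2$ sentence in $\AC1$ into a proof in $\ACA$. For each fixed $k$, we do the same for $\AC{k+1}$ over $\CA k$ and sentences of class $\Pi^1_{\min(k+2,4)}$. We also show that $\AC{k+1}$ is \emph{interpretable} in $\CA k$ (Theorem~\ref{main}).

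Over $\ACA$, the algorithm can remove a selective ultrafilter at the same time, even when the ultrafilter occurs in the instances of choice (Theorem~\ref{ultra}). It also applies to class choice over G\"odel--Bernays set theory (Theorem~\ref{classes}).

\smallskip\noindent
The underlying conservation theorems come from Friedman [5], Barwise and Schlipf [2], and Feferman and Sieg [4]; see [11, \S IX.4]. They are proved by nonstandard models or by cut elimination, and the latter gives an iterated exponential bound on the new proof. This leaves the question whether choice really shortens proofs.

Both outcomes occur for neighbouring theories. The speed-up of $\ACA$ over Peano arithmetic is non-elementary (Solovay; see [10]). Weak K\"onig's lemma can be removed at polynomial cost (H\'ajek [6], Avigad [1]). For Ramsey's theorem for pairs, the outcome depends on the base theory (Ko\l odziejczyk, Wong and Yokoyama [7]). For the choice schemes I know of no earlier elementary bound, although I have not seen the question singled out in print.

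\smallskip\noindent
The classical argument takes a hierarchy of sets of nonstandard finite height and keeps the levels below a proper cut. The base theory need not define any proper cut, so we have to supply one cheaply. We use the fact that $b$ instances of the successor axiom for a cut can always be satisfied in a hierarchy of height $b+1$. Hence the hierarchy together with its cut is Herbrand consistent on a definable initial segment, and a term model gives an interpretation. The passage from restricted consistency to interpretations is due to Friedman and Pudl\'ak (see [9]). A predicate for a proper cut is also used to control proof size in [7].

\section*{Proofs and interpretations}

\subsection*{Conventions}
We follow [11] for second order arithmetic. Put $(X)_m=\{x:\langle m,x\rangle\in X\}$. Equality of sets abbreviates coextensiveness. A $\Sigma^1_j$ formula consists of $j$ alternating set quantifiers, the first one existential, followed by an arithmetical matrix. The theory $\AC j$ is $\ACA$ with the scheme
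\[
\forall n\exists Y\,\varphi(n,Y)\to\exists W\forall n\exists Y\,\bigl(Y=(W)_n\land\varphi(n,Y)\bigr),
\]
where $\varphi$ is $\Sigma^1_j$ and may have parameters. The theory $\CA0$ is $\ACA$.

Proofs are written in a usual Hilbert calculus, and their length is their number of symbols. Numerals are binary: $\overline0=0$, $\overline1=1$, and for $m\ge1$,
\[
\overline{2m}=(1+1)\cdot\overline m,\qquad \overline{2m+1}=\overline{2m}+1.
\]
Syntax is coded efficiently, and $\num(m)$ is the code of $\overline m$.

The words \emph{we construct} always refer to a polynomial-time algorithm. An object is \emph{fixed} if it does not depend on the input. A fixed theorem has constant cost, so we may establish it by any means, including the completeness theorem.

\smallskip\noindent
We use two standard facts (see [10]).\\
(a) Given a fixed interpretation, we construct from any proof its translation. The translated proof uses the translated axioms, and the statements that the domain is nonempty and closed under the operations and that equality is a congruence. The interpretation may have parameters.\\
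(b) Given a fixed polynomial-time function $f$, with its usual definition, we construct from $a$ a proof of $f(\overline a)=\overline{f(a)}$ in a fixed finite part of Peano arithmetic.

\subsection*{Reduction to finitely many axioms}
The following is the usual normal form theorem, with attention to its cost.

\begin{lemma}\label{normal}
Fix $j\ge1$. There are a finite part $F$ of $\ACA$ and a $\Sigma^1_j$ formula $\sigma_j(e,n,X,Y)$ with the following properties.\\
i) From a $\Sigma^1_j$ formula $\varphi(n,X,Y)$ with no other free variables, we construct a number $e$ and a proof in $F$ of $\varphi(n,X,Y)\leftrightarrow\sigma_j(\overline e,n,X,Y)$.\\
ii) Let $G$ be $F$ together with the instance of choice for $\sigma_j$, with parameters $e,X$. From an axiom of $\AC j$ we construct a proof of it in $G$.
\end{lemma}\noindent
i) Let $\vec X$ list $X$, $Y$ and the $j$ quantified set variables. Let $p$ code an arithmetical formula in these set variables. A \emph{table} for $p$ is a set $T$ such that the relation $\langle q,s\rangle\in T$ obeys Tarski's clauses over $\vec X$. Here $q$ ranges over the subformulas of $p$, and $s$ over finite assignments to number variables, completed by zeros. Being a table is an arithmetical property.

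$\ACA$ proves that two tables agree on common subformulas, that atomic formulas have tables, and that a formula has a table if its immediate subformulas do. Let $\Tr(p,s,\vec X)$ say that some table for $p$ contains $\langle p,s\rangle$. On formulas that have tables, $\Tr$ therefore obeys Tarski's clauses, and ``some table'' may be replaced by ``every table''.

These are finitely many theorems. Take $F$ large enough to prove them, as well as the recursion equations for values of terms, the elementary facts about sequences and joins, and the arithmetic needed in (b).

Now go through the subterms and then the subformulas of the matrix of $\varphi$. For each subformula $\eta(v_0,\ldots,v_r)$, derive that its code has a table for all $\vec X$, and that
\[
\forall s\,\bigl(\Tr(\overline{\ulcorner\eta\urcorner},s,\vec X)\leftrightarrow\eta(s(\overline0),\ldots,s(\overline r))\bigr).
\]
Each step uses the preceding steps, an instance of a fixed theorem, and polynomially many facts about codes supplied by (b). So the whole derivation takes polynomial time.

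Define $\sigma_j$ by putting the $\Sigma^1_j$ prefix before $\Tr(e,\langle n\rangle,\vec X)$. Use the existential or the universal form of $\Tr$ according to the last quantifier of the prefix, and contract the two like quantifiers. This gives (i).

\smallskip\noindent
ii) Pack the parameters of the given instance into one set $X$ by repeated joins, and replace each parameter by its definition from $X$. This takes polynomial time. An instance of comprehension then follows from the existence of a table $T$ and of the set $\{n:\langle p,\langle n\rangle\rangle\in T\}$. An instance of choice follows from (i) and the instance for $\sigma_j$. The other axioms are finite in number, and we put them in $F$.
\fin

\section*{Adding a proper cut}
A \emph{cut} of a theory $S$ is a formula $I(x)$ which, provably in $S$, holds of $0$, is closed under successor and is closed downwards. It need not define a set, and it may hold of every number.

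For a new predicate $J$ and a constant $c$, let $\Cut(J,c)$ be the conjunction of
\[
J(0),\quad\neg J(c),\quad\forall x\,(J(x)\to J(x+1)),\quad\forall x\forall y\,(J(x)\land y<x\to J(y)).
\]

\begin{theorem}[Elimination of a proper cut]\label{cut}
Fix a theory $S$ containing $\ACA$, a cut $I$ of $S$, a formula $H(e)$ and an arithmetical formula $A(Z,c,d)$, with only the displayed free variables. Suppose that
\[
S\vdash\forall e\forall n\,\bigl(H(e)\land I(n)\to\exists Z\,A(Z,n,e)\bigr).
\]
Read $Z$ as a predicate symbol and $c$ as a constant, and let $T_e$ be the first order theory $A(Z,c,\overline e)+\Cut(J,c)$. Then:\\
i) $S+H(\overline e)$ interprets $T_e$;\\
ii) from $e$ and a refutation of $T_e$, we construct a proof of $\neg H(\overline e)$ in a fixed finite part of $S$.
\end{theorem}\noindent
Read $d$ as a constant too, and Skolemize $A(Z,c,d)$. Let $\Theta$ consist of the resulting universal sentence, the four axioms of $\Cut(J,c)$, and the equality axioms for all the symbols. This is a fixed finite set of universal sentences. The predicate $J$ does not occur in the Skolemized sentence.

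Let $b(n)$ be the number of closed terms of this language of depth at most $n$. Then $b(0)$ is a fixed number and $b(n+1)$ is a fixed polynomial in $b(n)$. We shorten $I$ by Solovay's method:
\[
I'(x)\equiv\forall y\,(I(y)\to I(y+x)),\qquad I''(x)\equiv\forall y\,(I'(y)\to I'(yx)).
\]
The formula $I''$ is a cut contained in $I$ and closed under addition and multiplication. It follows that $D(n)\equiv I''(b(n))$ is a cut.

Let $\Gamma_n(e)$ consist of all instances of the axioms of $\Theta$ by closed terms of depth at most $n$, together with the equation between $d$ and the numeral of $e$. We regard it as a finite set of propositional formulas whose variables are the atomic sentences.

\begin{lemma}\label{sat}
$S$ proves that, if $H(e)$ and $D(n)$, then $\Gamma_n(e)$ is satisfiable.
\end{lemma}\noindent
We have $I(b(n)+1)$, so there is a set $Z$ with $A(Z,b(n)+1,e)$. Give $c$ the value $b(n)+1$ and $d$ the value $e$, and let the arithmetical symbols keep their meaning. Interpret the Skolem symbols by least witnesses; these functions exist by arithmetical comprehension. Every closed term then has a value, defined by recursion.

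The terms of depth at most $n$ take at most $b(n)$ values. So some $g\le b(n)$ is not among these values. Interpret $J$ as $\{0,\ldots,g\}$.

If a term $t$ of depth at most $n$ has its value in $J$, that value is less than $g$. Hence $J(t)\to J(t+1)$ holds. All the other axioms of $\Theta$ are true in this structure, and so is the equation for $d$. The truth values of the atomic sentences therefore satisfy $\Gamma_n(e)$.
\fin

\noindent
We continue in $S$, assuming $H(e)$. The numbers $n$ for which $\Gamma_n(e)$ is satisfiable form an initial segment that contains $D$. This segment is arithmetically defined, so it is a set.

If it contains every number, the union of the $\Gamma_n(e)$ is satisfiable, by propositional compactness in $\ACA$. Otherwise it has a greatest element. In both cases there is a truth assignment $E$ such that
\begin{equation}\label{E}
E\text{ satisfies }\Gamma_n(e)\text{ for every $n$ with }D(n).
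\end{equation}
We can make $E$ definable from $e$ by taking, in each case, the lexicographically first satisfying assignment.

Define an interpretation $K$ as follows. Its domain consists of the closed terms whose depth satisfies $D$. Function symbols act by forming terms, and the domain is closed under them because $D$ is closed under successor. The relations, including equality, are read from $E$.

Finitely many elements of the domain have a greatest depth $n$, and $D(n)$ holds. So (\ref{E}) implies the translation of every axiom of $\Theta$. Everything up to this point is a fixed theorem of $S$, with $e$ as a variable.

Now let a number $e$ be given. Go through the numbers $m$ whose binary expansions are initial parts of that of $e$. For each of them, the recursion equations for $\num$ show that $\num(\overline m)$ lies in the domain of $K$ and is the value there of the term $\overline m$. With (\ref{E}), this constructs a proof of the translation of $d=\overline e$.

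Since $\Theta$ and $d=\overline e$ imply $T_e$, we have (i). For (ii), turn the given refutation into a refutation of $\Theta+(d=\overline e)$ and translate it by $K$, using (a). This derives a contradiction from (\ref{E}), and hence from $H(\overline e)$.
\fin

\section*{Towers}
Fix $k\ge0$ and apply Lemma~\ref{normal} with $j=k+1$. Write
\[
\sigma_{k+1}(e,n,X,Y)\equiv\exists V\chi(e,n,X,Y,V),\qquad\pi(e)\equiv\forall X\,\sigma_{k+1}(e,0,X,X).
\]
The formula $\chi$ is $\Pi^1_k$. Let $\Phi$ be the finite set consisting of $\chi$ and the formulas obtained by deleting an initial part of its prefix of set quantifiers.

\smallskip\noindent
{\bfseries Notation.} A set $M$ codes a \emph{family}, whose \emph{members} are the sets $(M)_m$. We write $\varphi^M$ for the arithmetical formula obtained by restricting the set quantifiers of $\varphi$ to these members. The phrase ``$\Sigma^0_1$ in $M$'' refers to the code $M$, and is expressed by a universal $\Sigma^0_1$ formula.

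\smallskip\noindent
A set $Z$ codes the families $M_i=(Z)_i$. It is a \emph{tower of height $c$ against $d$} if the following hold for all $i\le i'\le c$.

\smallskip\noindent
(T1) Every member of $M_i$ is a member of $M_{i'}$. If $i<c$, every set that is $\Sigma^0_1$ in $M_i$ is a member of $M_{i+1}$.\\
(T2) We have $\varphi^{M_i}\leftrightarrow\varphi^{M_{i'}}$ for $\varphi\in\Phi$, with any numbers and any members of $M_i$ as parameters.\\
(T3) There is a member $X$ of $M_0$ such that no member $V$ of $M_c$ satisfies $\chi^{M_c}(d,0,X,X,V)$.

\smallskip\noindent
This is a single arithmetical condition on $Z,c,d$.

\subsection*{The part below a cut}
Let $\mathrm{PA}(Z)$ be Peano arithmetic with induction for formulas that may contain the predicate $Z$. The next proof is the classical underspill argument of [2] and [11, \S IX.4], carried out for an arbitrary cut.

\begin{theorem}\label{union}
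Let $(N,Z)$ be a model of $\mathrm{PA}(Z)$ in which $Z$ is a tower of height $c$ against $d$. Let $J\subseteq N$ satisfy $\Cut(J,c)$, and let $\mathcal M_J$ consist of the members of the families $M_i$ with $i\in J$. Then $(N,\mathcal M_J)$ satisfies $G$ and $\neg\pi(d)$.
\end{theorem}\noindent
All elements of $J$ are less than $c$. By (T1), the code $M_i$ belongs to $\mathcal M_J$ whenever $i\in J$.

Any finitely many sets of $\mathcal M_J$ are members of one $M_i$ with $i\in J$. A set that is $\Sigma^0_1$ in them, for example the complement of one of them, is then a member of $M_{i+1}$. Since $J$ is closed under successor, $\mathcal M_J$ is closed under arithmetical definitions. The induction axiom holds because its sets are definable in $(N,Z)$. Thus $(N,\mathcal M_J)$ satisfies $\ACA$.

\begin{lemma}\label{abs}
A formula $\varphi\in\Phi$ with parameters in $(N,\mathcal M_J)$ holds there if and only if $\varphi^{M_c}$ holds.
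\end{lemma}\noindent
We use induction on the number of set quantifiers. There is nothing to prove if there are none.

Let $\varphi$ be $\exists V\varphi'$. A witness in $\mathcal M_J$ is a witness in $M_c$, by the induction hypothesis. Conversely, suppose $\varphi^{M_c}$, and take $i\in J$ such that the set parameters are members of $M_i$. By (T2) there is a witness in $M_i$. By (T2) for $\varphi'$ it is a witness in $M_c$, and by the induction hypothesis it is one in $\mathcal M_J$.

For a universal quantifier, apply the same argument to counterexamples.
\fin

\noindent
Lemma~\ref{abs} and (T3) give $\neg\pi(d)$.

It remains to check choice. Suppose that $(N,\mathcal M_J)$ satisfies $\forall n\exists Y\exists V\chi(e,n,X,Y,V)$. For $i\le c$, consider the statement
\[
Q(i):\quad\text{for every $n$ there are members $Y,V$ of $M_i$ with }\chi^{M_c}(e,n,X,Y,V).
\]
It is a formula of $(N,Z)$ in which $J$ does not occur. By Lemma~\ref{abs}, it holds for every $i\le c$ outside $J$, and in particular for $c$.

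Let $i$ be least with $Q(i)$. If $i\notin J$, then $i>0$ and $i-1\notin J$, so $Q(i-1)$ holds, a contradiction. Hence $i\in J$. Increasing $i$ within $J$, we may assume that $X$ is a member of $M_i$. By (T2), we may then replace $\chi^{M_c}$ by $\chi^{M_i}$ in $Q(i)$.

Let $m(n)$ be the least $m$ such that $\chi^{M_i}(e,n,X,(M_i)_m,V)$ holds for some member $V$ of $M_i$. The set
\[
W=\{\langle n,x\rangle:x\in(M_i)_{m(n)}\}
\]
is arithmetical in $M_i$, so it belongs to $\mathcal M_J$. By (T2) and Lemma~\ref{abs}, it is the required choice sequence.
\fin

\subsection*{Existence of towers}
Call a family $M$ \emph{correct} if $\varphi\leftrightarrow\varphi^M$ holds for every $\varphi\in\Phi$, with any numbers and any members of $M$ as parameters. Let $B_k$ be $\ACA$ with the axiom ``every family is contained in a correct family''.

When $k=0$, every family is correct, so $B_0$ is $\ACA$. For $k\ge1$, we use the following results from [11].

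\smallskip\noindent
$\bullet$ Strong $\Sigma^1_k$ dependent choice implies that every set belongs to a countable coded $\beta_k$-model (Theorem VII.7.4). Such a model is correct and is closed under taking sections. So strong $\Sigma^1_k$ dependent choice implies $B_k$.\\
$\bullet$ For $k=1,2$, the theory $\CA k$ proves strong $\Sigma^1_k$ dependent choice (Theorem VII.6.9).\\
$\bullet$ For $k\ge3$, the theory $\CA k$ proves, for every $X$, each axiom of $\ACA$ and of strong $\Sigma^1_k$ dependent choice relativized to the class $L(X)$ of sets constructible from $X$. It also proves that $\Sigma^1_2$ formulas are absolute for $L(X)$ (\S\S VII.4--VII.6).

\begin{lemma}\label{exist}
There is a cut $I$ of $B_k$ such that $B_k$ proves: if $\neg\pi(e)$ and $I(n)$, then there is a tower of height $n$ against $e$.
\end{lemma}\noindent
Let $I(n)$ say that for every $X$ there is a sequence of correct families $M_0,\ldots,M_n$ satisfying (T1), with $X$ a member of $M_0$.

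The new axiom of $B_k$ gives $I(0)$, and truncation shows that $I$ is closed downwards. To extend a sequence by one step, form the family of all sets that are $\Sigma^0_1$ in $M_n$. It exists by arithmetical comprehension and contains the members of $M_n$. Take for $M_{n+1}$ a correct family containing it. Thus $I$ is a cut.

If $\neg\pi(e)$, take $X$ such that $\chi(e,0,X,X,V)$ fails for every $V$, and apply $I(n)$ to this $X$. Correctness gives (T2) and (T3).
\fin

\section*{Removing choice from proofs}

\begin{theorem}\label{main}
Fix $k\ge0$ and put $\ell=\min(k+2,4)$.\\
i) A polynomial-time algorithm converts every proof of a $\Pi^1_{k+2}$ sentence in $\AC{k+1}$ into a proof of that sentence in a fixed finite part of $B_k$.\\
ii) A polynomial-time algorithm converts every proof of a $\Pi^1_\ell$ sentence in $\AC{k+1}$ into a proof of that sentence in $\CA k$.\\
iii) $\AC{k+1}$ is interpretable in $\CA k$.
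\end{theorem}\noindent
i) The structure $(N,\mathcal M_J)$ is given by a fixed interpretation in $(N,Z,J)$. Numbers are unchanged, and a pair $\langle i,m\rangle$ with $J(i)$ stands for the set $(M_i)_m$.

By Theorem~\ref{union} and compactness, there is a finite part $P$ of $\mathrm{PA}(Z)$ such that the formula
\[
A(Z,c,d)\equiv P\land\text{``$Z$ is a tower of height $c$ against $d$''},
\]
together with $\Cut(J,c)$, proves the translations of $G$ and of $\neg\pi(d)$. Fix such a proof.

$\ACA$ proves $P$ for every set $Z$. So Lemma~\ref{exist} gives the hypothesis of Theorem~\ref{cut}, with $S=B_k$ and $H=\neg\pi$.

Let a proof of a $\Pi^1_{k+2}$ sentence $\psi$ be given. By Lemma~\ref{normal}, we construct a number $e$, a proof of $\psi\leftrightarrow\pi(\overline e)$ in $F$, and a proof of $\pi(\overline e)$ in $G$. Translate the last proof, and substitute $\overline e$ for $d$ in the fixed proof above. Together they refute $T_e$.

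Theorem~\ref{cut}(ii) now constructs a proof of $\pi(\overline e)$ in a fixed finite part of $B_k$. We conclude $\psi$ from the equivalence.

\smallskip\noindent
ii) For $k\le2$, the theory $\CA k$ proves the finitely many axioms used in (i), and we are done.

Let $k\ge3$ and let $\psi$ be $\Pi^1_4$. After adding dummy quantifiers, we can apply (i). Lemma~\ref{normal} with $j=3$ then gives a number $e$ and a proof of $\forall X\sigma_3(\overline e,0,X,X)$ in a fixed finite part of $B_k$.

Relativize this proof to $L(X)$, using (a). We obtain a proof in $\CA k$ that $\sigma_3(\overline e,0,X,X)$ holds in $L(X)$. The fixed formula $\sigma_3$ is $\Sigma^1_3$, so its upward absoluteness from $L(X)$ is a fixed theorem. As $X$ is arbitrary, we get $\forall X\sigma_3(\overline e,0,X,X)$, and hence $\psi$.

\smallskip\noindent
iii) Apply Lemma~\ref{normal} to a refutable sentence, obtaining $e$ such that $\ACA$ proves $\neg\pi(\overline e)$. By Theorem~\ref{cut}(i), $B_k$ interprets $T_e$. The theory $T_e$ interprets $G$, which axiomatizes $\AC{k+1}$. Finally, $\CA k$ proves $B_k$ if $k\le2$, and interprets it in $L(\emptyset)$ if $k\ge3$.
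\fin

\noindent
{\small{\bfseries Remark.} Any interpretation of $\AC1$ in $\ACA$ must change the numbers. A set of integers definable over the $\omega$-model of arithmetical sets is arithmetical in $\emptyset^{(\omega)}$, whereas every $\omega$-model of $\AC1$ contains all hyperarithmetical sets.}

\subsection*{Choice with an ultrafilter}
We now take $k=0$ and add atomic formulas $U(X,t)$, read ``$(X)_t$ belongs to the ultrafilter''. Let $\mathrm{UAC}_0$ be $\AC1$, with the new atomic formulas allowed in both comprehension and choice, together with these axioms:

\smallskip\noindent
$\bullet$ $U(X,n)$ depends only on the set $(X)_n$;\\
$\bullet$ the sets so selected form a nonprincipal ultrafilter on $\NN$;\\
$\bullet$ every function from $\NN$ to $\NN$ is constant or injective on a selected set.

\smallskip\noindent
Conservation theorems for a nonprincipal ultrafilter were proved by Kreuzer [8] and Towsner [12]. As in those papers, we approximate the ultrafilter on countable families.

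\begin{theorem}\label{ultra}
Fix a sentence $\tau\equiv\forall X\exists Y\tau_0(X,Y)$ without $U$, with $\tau_0$ arithmetical, such that $\ACA+\tau$ proves $\forall X\exists Y\forall m\,\tau_0((X)_m,(Y)_m)$. A polynomial-time algorithm converts every proof in $\mathrm{UAC}_0+\tau$ of a $\Pi^1_2$ sentence without $U$ into a proof in $\ACA+\tau$.
\end{theorem}\noindent
Lemma~\ref{normal}(ii) extends to the new language. For a parameter $X$, first replace $U(X,t)$ by membership in the new parameter $\{n:U(X,n)\}$. For the other set variables, add a clause for $U$ to the definition of a table. Leave the existential quantifier over tables uncontracted.

We obtain a finite theory $G'$ in which we construct proofs of all axioms of $\mathrm{UAC}_0+\tau$. Besides $G$, it contains $\tau$, the ultrafilter axioms, finitely many instances of extended comprehension, and one instance of extended choice with two existential set quantifiers.

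Let $Z$ now code sets $C_0,\ldots,C_c$ as well as the families $M_i$. Add the following arithmetical conditions to the definition of a tower, for $i\le i'\le c$.

\smallskip\noindent
(T4) $C_i$ is infinite and $C_{i'}\subseteq C_i$. If $i<c$, then $C_i$ is a member of $M_{i+1}$.\\
(T5) For every member $X$ of $M_i$, one of $C_i\cap X$ and $C_i\setminus X$ is finite. If $X$ is the graph of a total function, this function is constant or injective on a tail of $C_i$.\\
(T6) If $i<c$, then for every member $X$ of $M_i$ there is a member $Y$ of $M_{i+1}$ with $\tau_0(X,Y)$.

\begin{lemma}\label{thin}
$\ACA$ proves that, for every family $M$, every infinite set $C$ has an infinite subset satisfying (T5) for $M$.
\end{lemma}\noindent
List as $f_0,f_1,\ldots$ the characteristic functions of the members of $M$ and the total functions whose graphs are members of $M$. Enumerate the sets $\{x:f_m(x)=v\}$. Intersect $C$ successively with each of them or with its complement, keeping the intersection infinite. This is a recursion on finite binary strings, relative to an arithmetical predicate. Let $C'\subseteq C$ be an infinite set almost contained in all these intersections.

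On $C'$, each $f_m$ is eventually constant or tends to infinity. The indices of the second kind form a set. Choose $x_0<x_1<\cdots$ in $C'$ so that $f_m(x_{r+1})>f_m(x_r)$ for every $m\le r$ of the second kind. The set of the $x_r$ is as required.
\fin

\noindent
Lemma~\ref{exist} now holds in $\ACA+\tau$ for the new towers. At a successor step, enlarge the family $M_{n+1}$ by $C_n$ and by witnesses for (T6), which exist by the hypothesis on $\tau$. Then choose $C_{n+1}\subseteq C_n$ by Lemma~\ref{thin}. The same lemma supplies $C_0$.

In the structure of Theorem~\ref{union}, interpret $U(X,n)$ as ``$C_c\setminus(X)_n$ is finite''. If $i\in J$ and $X$ is a member of $M_i$, all its sections are members of $M_{i+1}$. So (T4) and (T5) give
\begin{equation}\label{local}
U(X,n)\leftrightarrow C_{i+1}\setminus(X)_n\text{ is finite}.
\end{equation}
Hence $\{n:U(X,n)\}$ belongs to $\mathcal M_J$, and extended comprehension follows. The ultrafilter axioms follow from (T4) and (T5), and $\tau$ follows from (T6).

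For choice, form $Q(i)$ as before, with all the existential set quantifiers restricted to $M_i$. It is still a formula of $(N,Z)$, so it holds for some $i\in J$ large enough for the parameters. By (\ref{local}), the sequence $W$ of least witnesses is arithmetical in $M_i$ and $C_{i+1}$. It therefore belongs to $\mathcal M_J$.

Thus the structure satisfies $G'$ and $\neg\pi(d)$, and the proof of Theorem~\ref{main}(i) applies with $G'$ in place of $G$.
\fin

\noindent
{\small{\bfseries Remark.} With a trivial $\tau$, the base theory is $\ACA$. The theorem also applies to $\mathrm{ATR}_0$, which is axiomatized over $\ACA$ by a $\Pi^1_2$ sentence and proves $\Sigma^1_1$ choice [11, \S V.8].}

\subsection*{Choice for classes}
Let GBC be G\"odel--Bernays set theory with a well-ordering of the universe. Class choice is the choice scheme above, with $n$ ranging over sets and $Y,W$ over classes. The hierarchy $\Sigma^1_j,\Pi^1_j$ now counts class quantifiers. The model theory of $\Sigma^1_1$ class choice is studied by Enayat [3].

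\begin{theorem}\label{classes}
GBC interprets GBC with $\Sigma^1_1$ class choice. A polynomial-time algorithm converts every proof of a $\Pi^1_2$ sentence in the latter theory into a proof in GBC.
\end{theorem}\noindent
Add by definition the symbols $0,1,+,\cdot,<$, with their usual meaning on $\omega$ and a default meaning elsewhere. The subsets of $\omega$ satisfy $\ACA$. We check the four ingredients of Theorem~\ref{main}, with $k=0$.

\smallskip\noindent
$\bullet$ In Lemma~\ref{normal}, assignments are finite sequences of sets and tables are classes. Their uniqueness uses only induction on $\omega$ for a formula without class quantifiers. The steps that build them use only predicative comprehension.\\
$\bullet$ In Theorem~\ref{cut}, $A$ is a first order formula about sets and a class $Z$, and it includes $c,d\in\omega$. In Lemma~\ref{sat}, the Skolem functions are classes defined from a global well-ordering, and closed terms are evaluated by recursion. They again miss some integer $g\le b(n)$. The rest of the proof concerns only subsets of $\omega$.\\
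$\bullet$ In a tower, the members of a family are indexed by sets, and ``$\Sigma^0_1$ in $M$'' becomes ``$\Sigma_1$ in $M$, with set parameters''. There is a universal such formula: a $\Sigma_1$ statement holds exactly when it holds in $(t,\in,M\cap t)$ for some transitive set $t$ containing its parameters. We also require a global well-ordering to be a member of $M_0$. The proof of Lemma~\ref{exist} is otherwise unchanged.\\
$\bullet$ In Theorem~\ref{union}, replace $\mathrm{PA}(Z)$ by ZF with $Z$ allowed in its schemes. This gives separation and replacement for the classes of $\mathcal M_J$, and (T1) gives predicative comprehension. The least $i$ with $Q(i)$ is found in $\omega$, and the least index $m(n)$ is taken in the well-ordering from $M_0$.

\smallskip\noindent
The proofs of Theorem~\ref{main}(i) and (iii) now give the two assertions.
\fin

\section*{References}
\noindent
[1] J. Avigad. \emph{Formalizing forcing arguments in subsystems of second-order arithmetic.} Ann. Pure Appl. Logic 82 (1996), 165--191.

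\smallskip\noindent
[2] J. Barwise, J. Schlipf. \emph{On recursively saturated models of arithmetic.} In Model Theory and Algebra, Lecture Notes in Math. 498 (1975), 42--55.

\smallskip\noindent
[3] A. Enayat. \emph{Set theoretical analogues of the Barwise--Schlipf theorem.} arXiv:2001.09243.

\smallskip\noindent
[4] S. Feferman, W. Sieg. \emph{Proof theoretic equivalences between classical and constructive theories for analysis.} In Lecture Notes in Math. 897 (1981), 78--142.

\smallskip\noindent
[5] H. Friedman. \emph{Iterated inductive definitions and $\Sigma^1_2$-AC.} In Intuitionism and Proof Theory, North-Holland (1970), 435--442.

\smallskip\noindent
[6] P. H\'ajek. \emph{Interpretability and fragments of arithmetic.} In Arithmetic, Proof Theory, and Computational Complexity, Oxford Univ. Press (1993), 185--196.

\smallskip\noindent
[7] L. A. Ko\l odziejczyk, T. L. Wong, K. Yokoyama. \emph{Ramsey's theorem for pairs, collection, and proof size.} J. Math. Log. 24 (2024).

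\smallskip\noindent
[8] A. P. Kreuzer. \emph{Non-principal ultrafilters, program extraction and higher-order reverse mathematics.} J. Math. Log. 12 (2012).

\smallskip\noindent
[9] P. Pudl\'ak. \emph{Cuts, consistency statements and interpretations.} J. Symbolic Logic 50 (1985), 423--441.

\smallskip\noindent
[10] P. Pudl\'ak. \emph{The lengths of proofs.} In Handbook of Proof Theory, Elsevier (1998), 547--637.

\smallskip\noindent
[11] S. G. Simpson. \emph{Subsystems of Second Order Arithmetic.} Second edition, Cambridge Univ. Press (2009).

\smallskip\noindent
[12] H. Towsner. \emph{Ultrafilters in reverse mathematics.} J. Math. Log. 14 (2014).

\end{document}
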